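\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\one}{\mathbf 1}
\newcommand{\Q}{\mathbf Q}
\newcommand{\N}{\mathbf N}
\newcommand{\PP}{\mathbf P}
\newcommand{\h}{\mathfrak h}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}
\newcommand{\para}[1]{\par\medskip\noindent(#1)\ }
\newenvironment{stat}[1]{\par\medskip\noindent\textbf{#1}.--\ \itshape}{\par\smallskip}
\newcommand{\pf}{\par\noindent\textit{Proof}: }
\newcommand{\cqfd}{\nobreak\hfill$\blacksquare$\par\medskip}

\title{On the motivic algebra of a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

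The Chow ring of a smooth projective variety $X$ over a field $k$ is part of a richer structure. Let $\DM(k)$ be the $\infty$-category of motives with rational coefficients. The cohomological motive $\h(X)$ is a commutative (that is, $E_\infty$) algebra in $\DM(k)$. This \emph{motivic algebra}, studied by Iwanari [I], is the analogue for cycles of Sullivan's algebra of forms. It determines the rational Chow rings and higher Chow rings of all products $X\times Y$, together with their Massey products. Unlike Sullivan's algebra it is not formal in general; this is already visible in the mixed Hodge structure on $\pi_3$ [CCM].

Now let $X$ be a K3 surface. Beauville and Voisin [BV] proved, over $\mathbf C$, that the points on rational curves have a common class $c_X\in CH_0(X)$, and that $c_2(X)$ and all products of two divisors are multiples of $c_X$. Over any field we put $c_X=H^2/\deg(H^2)\in CH_0(X)_\Q$, with $H$ ample. This class gives a splitting
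\[
\h(X)=\one\ \oplus\ \h^2(X)\ \oplus\ \one(-2)[-4]. \tag{$*$}
\]
The strongest result of [BV], the decomposition of the small diagonal of $X^3$, says that $(*)$ is compatible with the product \emph{in the homotopy category} (see [SV]). This is the first of an infinite sequence of conditions for formality. The following ones involve the higher Chow groups $CH^{2n}(X^{n+1},n-2)$, $n\ge 3$. We show that all of them are satisfied.

\begin{stat}{Theorem}
Let $X$ be a K3 surface over an arbitrary field $k$.

\textup{a)} The splitting $(*)$ comes from a grading of the $E_\infty$-algebra $\h(X)$, with the three summands in degrees $0,1,2$. Thus $\h(X)$ is formal: it is determined by the Chow motive $\h^2(X)$ and its intersection form.

\textup{b)} If $x\in X(k)$ lies on a rational curve of $X_{\bar k}$, the evaluation $x^*:\h(X)\to\one$ is homotopic, as a morphism of $E_\infty$-algebras, to the projection onto degree $0$.

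\textup{c)} For such a point, the motive $\one\otimes_{\h(X)}\one$ of the loop space of $(X,x)$ is a direct sum $\bigoplus_{w\ge0}J_w(-w)[-w]$, where the $J_w$ are Chow motives.
\end{stat}

The theorem of [BV] and the decomposition of the small diagonal follow by passing to the homotopy category (Remark 1.6); we do not use them. We also obtain the vanishing of Massey products of every order (Corollary 2.7).

Most later work has extended [BV] to other varieties, notably to Hilbert schemes of points [Vi], [MN], [NOY]. For K3 surfaces themselves, Voisin [V] showed that in a family $f$ the complex $Rf_*\Q$ splits multiplicatively over a dense open set, and Fu and Vial [FV] showed that isogenous surfaces have isomorphic Chow motives as algebras. These are statements in a homotopy category. We lift the last two to the level of $E_\infty$-algebras (Proposition 4.1 and Corollary 2.8). The Hodge-theoretic counterpart of our notion of formality is studied by Magalh\~aes [Mg]. We do not know whether a) holds for the Hilbert schemes of $X$.

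The proof of a) consists in constructing a derivation of $\h(X)$ which acts by $0,1,2$ on the summands of $(*)$. As in [BV], we cover $X$ by elliptic curves and reduce to Picard number $1$ by specialization. The derivation is evident on the smooth curves of the family. The main point is that it extends across the singular ones, because the group containing the obstruction is zero. Two ideas are borrowed from elsewhere. That an ``Euler derivation'' forces formality is known for algebras over a field [AS], [Mn], and is the infinitesimal form of a criterion of Sullivan [Su]. That formality descends along dominant maps is proved for topological spaces in [MSZ].

Section 1 contains the formal arguments. We prove a) in section 2, and b) and c) in section 3. In section 4 we treat families, and we show that the analogue of a) fails for some curves of genus $2$, although these satisfy the small diagonal relation. So a) is not a formal consequence of that relation.

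\section*{1. Derivations and gradings}

\noindent(1.1)\ For a noetherian scheme $S$ of finite dimension, $\DM(S)$ denotes the category of Beilinson motives [CD], viewed as a presentable stable symmetric monoidal $\infty$-category (see [Ro], [I]). \emph{Algebra} means commutative algebra in the sense of [L], and $\Hom$ denotes homotopy classes of maps. We write $M\{n\}=M(n)[2n]$, and $\h(Y)=g_*\one$ for $g:Y\to\Spec k$.

From [CD] we use the six operations (with localization, proper base change and Poincar\'e duality), continuity, invariance under radicial extensions, and absolute purity: $i^!\one=\one\{-1\}$ for a regular divisor in a regular scheme. For a field $k$,
\[
H^p(k,\Q(q)):=\Hom(\one,\one(q)[p])=0\qquad\text{if } p>q \text{ or } q<0. \tag{1}
\]
Finally $\Hom(\one\{n\},g^!\one)=CH_n(Y)_\Q$, compatibly with proper push-forward and restriction to open sets [J]. For $Y$ proper this group is $\Hom(\h(Y),\one\{-n\})$.

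\para{1.2} Let $\D$ be a $\Q$-linear presentable stable symmetric monoidal $\infty$-category. A \emph{graded algebra} in $\D$ is a lax symmetric monoidal functor $i\mapsto A_i$ from the discrete monoid $\N$ to $\D$. A \emph{grading} of an algebra $A$ is an equivalence of algebras $\bigoplus A_i\simeq A$, with $(A_i)$ a graded algebra.

Suppose that $A_0=\one$ and $A_i=0$ for $i>2$. Then \emph{$A$ is determined by the product $q:\Sym^2A_1\to A_2$.} Indeed, form the push-out of free graded algebras
\[
\Sym(A_1)\otimes_{\Sym(\Sym^2A_1)}\Sym(A_2)
\]
and discard the components of degree $>2$. The result depends only on $q$. Its components are $\one,A_1,A_2$, so its natural map to $A$ is an equivalence.

\para{1.3} For an algebra $A$ and an $A$-module $M$, a \emph{derivation} $A\to M$ is a section of the trivial square-zero extension $A\oplus M\to A$. It is the same as an $A$-linear map $L_A\to M$, where $L_A$ is the cotangent complex [L, \S7.3]. A derivation has an underlying map $A\to M$ in $\D$, which satisfies the Leibniz rule. The formation of $L_A$ is functorial in $A$, and commutes with symmetric monoidal functors that preserve colimits. We have $L_{\Sym M}=\Sym M\otimes M$. We denote by $\kappa:A\otimes A\to L_A$ the map ``$x\otimes y\mapsto x\,dy$''.

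\begin{stat}{Proposition 1.4}
Let $\theta:A\to A$ be a derivation whose underlying endomorphism is annihilated by a polynomial with roots in $\N$. Then the generalized eigenspaces $A_i$ form a grading of $A$, which is functorial in $(A,\theta)$.
\end{stat}
\pf Let $\one[t]=\one\oplus\one t$ be the algebra of dual numbers, $\D[t]$ its category of modules, and $\E=\D\times_{\D[t]}\D$. This is a symmetric monoidal $\infty$-category. An object of $\E$ is a map $M\to M'\oplus M't$ whose first component is invertible. So the objects are pairs $(M,u)$ with $u:M\to M$. The mapping spectrum from $(M,u)$ to $(N,v)$ is the fibre of $f\mapsto vf-fu$ on the mapping spectrum from $M$ to $N$, and the tensor product is $(M\otimes N,\,u\otimes1+1\otimes v)$. The derivation $\theta$ extends to an automorphism of the $\one[t]$-algebra $A[t]$, so it makes $A$ an algebra in $\E$.

Let $\E_i$ be the full subcategory where $u-i$ is nilpotent. Then $\E_i\otimes\E_j\subset\E_{i+j}$, and the mapping spectra between $\E_i$ and $\E_j$ vanish for $i\ne j$. Let $\E'$ consist of the finite sums $M=\bigoplus M_i$ with $M_i\in\E_i$; it contains $A$. The pairs $(M,i)$ with $M\in\E_i$ form a symmetric monoidal subcategory of $\E'\times\N$. Its inclusion has the right adjoint $(M,i)\mapsto(M_i,i)$, which is therefore lax symmetric monoidal, with monoidal counit [L, 7.3.2.7].

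Compose this adjoint with $i\mapsto(A,i)$. We get a graded algebra $(A_i)$ and a monoidal transformation from it to the constant functor $A$. The latter is a morphism of algebras $\bigoplus A_i\to A$, and it is an equivalence.\cqfd

\noindent(1.5)\ Let $f:X\to S$ be a smooth projective family of K3 surfaces, with a relatively ample line bundle $H$. Put $A=f_*\one$, and let $\int:A\to\one\{-2\}$ be the trace. For a class $c:\one\{-2\}\to A$ of relative degree $1$ we define an endomorphism of $A$ by
\[
e_c(y)=y-\textstyle(\int cy)\,1+(\int y)\,c .
\]
An \emph{Euler derivation} is a derivation of $A$ whose underlying map is $e_c$, for $c=H^2/\deg(H^2)$.

Let $S=\Spec k$. The bilinear form $\int x\,e_c(y)$ is given by the cycle
\[
\Delta-X\times c+c\times X\ \in\ CH_2(X\times X)_\Q . \tag{2}
\]
If $e_c$ underlies a derivation for some $c$ of degree $1$, the Leibniz rule gives $D\cdot D'=\deg(D\cdot D')\,c$ for all divisors $D,D'$. So the derivation is automatically an Euler derivation, for every choice of $H$. It acts by $0,1,2$ on the summands of $(*)$. By Proposition 1.4 and (1.2), \emph{the existence of an Euler derivation implies part} a) \emph{of the Theorem.}

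\medskip\noindent\textit{Remark} 1.6.-- Written in terms of cycles, the Leibniz rule for $e_c$ is the small diagonal relation of [BV]; compare [NOY]. Part b) of the Theorem shows that points on rational curves have class $c_X$. Since the class of $\Delta$ lies in $\bigoplus A_i\otimes A_{2-i}$, the class $c_2(X)=\Delta^*\Delta$ lies in $A_2$, so it equals $24\,c_X$. Over $\mathbf C$ the group $CH_0(X)$ is torsion free [R], so we recover the theorem of [BV] with integral coefficients.

\begin{stat}{Lemma 1.7}
\textup{a)} Let $k'/k$ be a field extension. If $X$ has an Euler derivation, so does $X_{k'}$. The converse holds if $k'/k$ is finite.

\textup{b)} Let $S$ be the spectrum of a discrete valuation ring. If the generic fibre of $X\to S$ has an Euler derivation, so does the special fibre.
\end{stat}
\pf The first assertion is clear. For the others, let $g:S'\to S$ and $i:S''\to S$ be morphisms such that $\one\to i^*g_*\one$ has a retraction. An Euler derivation of $g^*A$ gives by adjunction a derivation $A\to g_*g^*A$. Since $A$ is dualizable, the target is $A\otimes g_*\one$. Applying $i^*$ and then the retraction, we get a derivation of $i^*A$ with underlying map $i^*e_c$.

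In a) we take for $i$ the identity. The retraction is the normalized trace if $k'/k$ is separable, and $\one=g_*\one$ if it is radicial. In b), $g$ and $i$ are the two points of $S$. By purity there is a triangle $\one\{-1\}\to\one\to i^*g_*\one$, and its first map is zero by (1).\cqfd

\section*{2. The Euler derivation}

\begin{stat}{Proposition 2.1}
Every K3 surface over a field has an Euler derivation.
\end{stat}

We first need a result on rational curves.

\begin{stat}{Lemma 2.2}
Let $Z$ be an integral projective curve over an infinite field $k$, with normalization $\PP^1_k$. Assume that the points of $\PP^1$ above the singular points of $Z$ are $k$-rational. Then
\[
\Hom(L_{\h(Z)},\,\one(-2)[-3])=0 .
\]
\end{stat}
\pf We first show that $\h(Z)$ is a trivial square-zero extension of $\one$. The algebra $\h(\mathbf G_m)$ is free on $\one(-1)[-1]$, whose symmetric square is zero, so it is such an extension. The functor $M\mapsto\one\oplus M$ preserves limits. Covering $\PP^1$ by two affine lines, we conclude that
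\[
\h(\PP^1)=\one\times_{\h(\mathbf G_m)}\one=\one\oplus\one\{-1\} \tag{3}
\]
is a trivial square-zero extension. This holds over any field.

Let $\Sigma$ be the singular set of $Z$ and $\Sigma'\subset\PP^1$ its preimage. By localization and proper base change, $\h(Z)=\h(\PP^1)\times_{\h(\Sigma')}\h(\Sigma)$. The set $\Sigma'$ lies in an affine line, so $\h(\PP^1)\to\h(\Sigma')$ factors through $\one$. Hence $\h(Z)=\h(\PP^1)\times_\one G$, where $G=\one\times_{\h(\Sigma')}\h(\Sigma)$. Now $G$ is the rational cochain algebra of a connected graph, so it is a trivial extension $\one\oplus\one^a[-1]$. Therefore $\h(Z)$ is the trivial extension
\[
T=\one\oplus W[-1],\qquad W=\one^a\oplus\one(-1)[-1].
\]

The object $L_T$ is a sum of shifted Schur functors of $W$, given by a universal formula. Indeed it is obtained by base change from the free $\Q$-linear symmetric monoidal category on one object, which is that of complexes of representations of the symmetric groups. To find the formula we may take for $W$ a vector space. Then $T$ is resolved by the Chevalley--Eilenberg algebra $\Sym(\mathcal L[-1])$, where $\mathcal L=\bigoplus_{n\geq 1}\mathcal L_n$ is the graded dual of the free Lie algebra on $W^*$. So $L_T=T\otimes\mathcal L[-1]$. Its part of degree $1$ in $W$ is $W[-1]$. Its part of degree $n\ge2$ is the complex
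\[
\mathcal L_n\longrightarrow W\otimes\mathcal L_{n-1}
\]
in cohomological degrees $1$ and $2$. This map is dual to the bracket, hence injective. Thus
\[
L_T\simeq W[-1]\oplus\bigoplus_{n\ge2}K_n(W)[-2],
\]
where $K_n(W)$ is a direct summand of a sum of copies of $W^{\otimes n}$.

In our case $W^{\otimes n}$ is a sum of objects $\one(-b)[-b]$, and
\[
\Hom(\one(-b)[-b-2],\one(-2)[-3])=H^{b-1}(k,\Q(b-2))=0
\]
by (1). The summand $W[-1]$ contributes groups $H^p(k,\Q(q))$ with $q<0$, which vanish too.\cqfd

\noindent(2.3)\ We first prove the Proposition when $k$ has characteristic $0$ and $\Pic(X_{\bar k})=\mathbf ZH$. By Lemma 1.7 we may replace $k$ by a finite extension whenever this is convenient.

All members of $|H|$ are integral. By the theorem of Bogomolov and Mumford [MM], $|H|$ contains a one-dimensional family of curves whose general member has geometric genus $1$. Parametrize it by a smooth projective curve $B$. Let $\mathcal C\subset X\times B$ be the total space and $E$ its normalization, with projections
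\[
p:E\to B,\qquad \pi:E\to X .
\]
The map $\pi$ is generically finite, say of degree $d$. Replacing $B$ by a finite cover, we may assume that $p$ has a section $\sigma$.

The fibres of $p$ are irreducible and generically reduced, because $E\to\mathcal C$ is finite, and is an isomorphism where $\mathcal C\to B$ is smooth. They are reduced because $E$ is Cohen--Macaulay. They have arithmetic genus $1$, so each of them is a smooth elliptic curve or a singular rational curve. We may assume that the singular fibres lie over $k$-points and satisfy the hypotheses of Lemma 2.2. Let $j:U\to B$ be the open set over which $p$ is smooth.

\para{2.4} Consider the algebra $R=p_*\one$ in $\DM(B)$. By [DM] and [K], there is a decomposition $j^*R=R_0\oplus R_1\oplus R_2$ such that the product induces $\Sym^nR_1\simeq R_n$ for all $n$, with $R_n=0$ for $n>2$. At the generic point of $B$ it is the decomposition defined by the origin $\sigma$. So $j^*R$ is the free algebra on $R_1$. The inclusion $R_1\to j^*R$ therefore extends to a derivation, which acts by $n$ on $R_n$. Composing with the trace we get a map
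\[
\tau_U:j^*L_R\longrightarrow\one_U\{-1\}.
\]

By localization, the obstruction to extending $\tau_U$ to $B$ lies in the sum, over the points $i_b:\{b\}\to B$ outside $U$, of the groups
\[
\Hom(i_b^*L_R,\ i_b^!\one\{-1\}[1])=\Hom(L_{\h(E_b)},\ \one(-2)[-3]).
\]
These are zero by Lemma 2.2. We choose an extension $\tau:L_R\to\one_B\{-1\}$.

Let $a:B\to\Spec k$ be the structure map, so that $\one_B\{-1\}=a^!\one\{-2\}$, and let $A=\h(X)$. The map $\pi$ gives a morphism of algebras $a^*A\to R$, hence a map
\[
\tau_X:L_A\longrightarrow a_*L_R\xrightarrow{\ \tau\ }a_*a^!\one\{-2\}\longrightarrow\one\{-2\}.
\]
Poincar\'e duality identifies the $A$-module $A$ with the internal $\Hom$ from $A$ to $\one\{-2\}$. So $\tau_X$ corresponds to an $A$-linear map $L_A\to A$, that is, to a derivation $\theta'$ of $A$. The bilinear form $\int x\,\theta'(y)$ is $\tau_X\circ\kappa$.

\para{2.5} Let us compute this form. It is the push-forward under $\pi\times\pi$ of the class
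\[
\tau\circ\kappa\ \in\ \Hom(R\otimes R,\one_B\{-1\})=CH_2(E\times_BE)_\Q .
\]
Over the generic point of $B$ this class is $\Delta_E-E\times_B\sigma+\sigma\times_BE$. So it differs from that cycle by a combination of fibres $E_b\times E_b$, and these push forward to multiples of $H\times H$.

The divisor $\mathcal C\subset X\times B$ has class $H\times B+X\times z$, where $z$ is a divisor of degree $d$ on $B$. The push-forward of $E\times_B\sigma$ is the image of $\mathcal C$ under $\mathrm{id}\times\pi\sigma$. It is therefore equal to $n\,H\times H+d\,X\times c$, for some integer $n$ and with $c=d^{-1}(\pi\sigma)_*z$. The push-forward of $\sigma\times_BE$ is its transpose. Hence the derivation $\theta=d^{-1}\theta'$ has the bilinear form
\[
\Delta-X\times c+c\times X+m\,H\times H
\]
for some $m\in\Q$.

Thus $\theta(H)=(1+m\deg H^2)H$ and $\theta(H^2)=H^2+\deg(H^2)\,c$. Taking degrees in $\theta(H^2)=2H\,\theta(H)$ gives $m=0$. By (1.5), $\theta$ is an Euler derivation.

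\para{2.6} Now let $X$ be any K3 surface over any field. The stack of primitively polarized K3 surfaces of given degree is a Deligne--Mumford stack of finite type over $\mathbf Z$ [H, ch.~5], and it is flat over $\mathbf Z$ [D]. After a finite extension of $k$, the surface $X$ is obtained by extension of scalars from the fibre at a point $s$ of an \'etale chart, which carries a polarized family.

Let $\eta$ be a generic point of the chart specializing to $s$. It has characteristic $0$, and the fibre at $\eta$ has geometric Picard number $1$. So this fibre has an Euler derivation. Join $\eta$ to $s$ by a chain of specializations of codimension $1$. By normalization, each step $s'\rightsquigarrow s''$ is realized by a discrete valuation ring with fraction field $k(s')$ and residue field finite over $k(s'')$. Lemma 1.7 now gives an Euler derivation of $X$. This proves Proposition 2.1, and part a) of the Theorem.\cqfd

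\begin{stat}{Corollary 2.7}
Let $Y$ be a smooth $k$-variety and $m\ge3$. Let $x_1,\dots,x_m$ be homogeneous classes in the summand of $CH^*(X\times Y,*)_\Q$ cut out by $\h^2(X)$. If $x_ix_{i+1}=0$ for all $i$, the Massey product $\langle x_1,\dots,x_m\rangle$ is defined and contains $0$.
\end{stat}
\pf The algebra $\bigoplus_qR\Gamma(X\times Y,\Q(q))$ inherits the grading of $\h(X)$. Since we work over $\Q$, it is represented by a commutative dg algebra with an additional grading, concentrated in degrees $0,1,2$. Represent the $x_i$ in degree $1$, and choose primitives of the products $x_ix_{i+1}$ in degree $2$. Taking all other terms equal to zero gives a defining system with value $0$.\cqfd

\begin{stat}{Corollary 2.8}
If $X$ and $X'$ are complex projective K3 surfaces and $H^2(X,\Q)$ is Hodge isometric to $H^2(X',\Q)$, the $E_\infty$-algebras $\h(X)$ and $\h(X')$ are equivalent.
\end{stat}
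\pf By [FV] there is an isomorphism of Chow motives $\h(X)\cong\h(X')$ compatible with products and traces. It maps $c_X$ to $c_{X'}$, so it induces an isometry $\h^2(X)\cong\h^2(X')$. Now apply a).\cqfd

\section*{3. Points on rational curves}

\noindent(3.1)\ Fix an Euler derivation $\theta$ of $A=\h(X)$ and the corresponding grading. Let $\eps_0:A\to\one$ be the projection onto degree $0$; it is the unique graded augmentation. The Chow motive $V=\h^2(X)\{1\}$ has dimension $22$ and carries a nondegenerate symmetric form $V\otimes V\to\one$.

Let $\Omega=\one\otimes_A\one$, formed with $\eps_0$. It is graded. The skeletal filtration of the bar construction gives a finite filtration of the component $\Omega_w$. Up to the twist $\{-w\}[w]$, the associated complex is
\[
C_w:\qquad V^{\otimes w}\longrightarrow\bigoplus V^{\otimes(w-2)}\longrightarrow\bigoplus V^{\otimes(w-4)}\longrightarrow\cdots,
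\]
the part of degree $w$ of the reduced bar complex of $\one\oplus V\oplus\one$. Its differentials are signed sums of contractions of adjacent factors.

\begin{stat}{Lemma 3.2}
\textup{a)} The complex $C_w$ is the direct sum of a contractible complex and of a summand $J_w$ of its first term. Consequently $\Omega_w\simeq J_w(-w)[-w]$.

\textup{b)} Let $r:V\to\one$ be the intersection with a curve of $X$. Let $r',r'':J_{w+1}\to J_w$ be the contractions of the first and of the last factor with $r$. For either sign, $r'\pm r''$ is a split epimorphism onto a direct summand of $J_w$, whose complement is $0$ or $\one$.
\end{stat}
\pf By the Hodge index theorem, $H$ and the given curve span a nondegenerate subspace. So $V$ is an orthogonal sum $\one^\nu\oplus V'$ with $\nu\le2$, and $r$ vanishes on $V'$. The terms of $C_w$ are then sums of tensor powers of $V'$, and all the maps involved are rational combinations of identities and contractions of adjacent factors. They come therefore from the Temperley--Lieb category with parameter $22-\nu$.

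Since $22-\nu\ge2$, the pseudo-abelian envelope of this category is semisimple, and its simple objects are the images of the Jones--Wenzl projectors [W]. Consider the functor to vector spaces given by a quadratic space of dimension $22-\nu$. It sends every simple object other than the unit to a space of dimension $\ge2$. So it suffices to prove the lemma when $V$ is a complex quadratic space.

In that case the quadratic dual of $\mathbf C\oplus V\oplus\mathbf C$ is $\mathcal U=T(V^*)/(\omega)$, where $\omega$ is the form, and $\mathcal U_w=J_w^*$. Choose a basis of $V^*$ containing $r$ and two other vectors $e,f$, such that $\omega-ef-fe$ involves neither $e$ nor $f$. The word $ef$ does not overlap itself, so the words not containing $ef$ form a basis of $\mathcal U$. Hence $\mathcal U$ and its dual are Koszul [P], which gives the exactness required in a).

Multiplication by $r$ on either side preserves the set of these words. So, exactly as in a free algebra, $ru=\pm ur$ with $u\in\mathcal U_w$ forces $u\in\mathbf C\,r^w$. This proves b).\cqfd

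It remains to prove part b) of the Theorem, since c) follows from b) and Lemma 3.2. Put $\eps=x^*$, and let
\[
P=\one\otimes_{\eps,A,\eps_0}\one
\]
be the algebra of paths from $\eps$ to $\eps_0$.

\begin{stat}{Lemma 3.3}
Assume that $x$ is the image of $0$ under a nonconstant map $\PP^1_k\to X$. Then the unit $\one\to P$ has a retraction in $\DM(k)$.
\end{stat}
\pf We use increasing filtrations indexed by $\N$. A graded object $M$ is filtered by $F_nM=\bigoplus_{i\le n}M_i$. By (3), the algebra $T=\h(\PP^1)$ is graded, with $\one\{-1\}$ in degree $1$, and its augmentation is the evaluation at $0$.

\smallskip
a) \emph{The filtration of $P$.} The morphism $\varphi:A\to T$ lifts to a morphism of filtered algebras. Indeed $F_nT=T$ for $n\ge1$, so a lifting amounts to a factorization of $F_0A\to T$ through $F_0T$; and $F_0A=\one$ is the initial algebra. The associated graded morphism $\varphi_0:A\to T$ is given in degree $1$ by the intersection $r$ with the image cycle of $\PP^1$. In particular $\eps$ is filtered, with $\gr\eps=\eps_0$. So $P$ has an exhaustive filtration $(F_n)$ with $F_0=\one$ and $\gr P=\Omega$. We write $\partial:\Omega_n[-1]\to F_{n-1}$ for the boundary maps.

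\smallskip
b) \emph{An operator on $P$.} Consider the triangle of graded $T$-modules $\one\{-1\}\to T\to\one$. We may insert it in the left factor of $P$ by means of $\varphi$, or in the right factor by means of $\varphi_0$. The two resulting boundary maps are filtered maps
\[
F_n\longrightarrow F_{n-1}(-1)[-1].
\]
On $\Omega$ they induce the maps given by the first and the last face of the bar construction. Up to sign, these are $r'$ and $r''$. Let $\delta$ be the sum or the difference of the two boundary maps, chosen so that $\gr\delta$ vanishes on $\Omega_1$. Then $\delta$ vanishes on $F_1$, and $\gr\delta=\pm r'\pm r''$ on each $\Omega_n$.

\smallskip
c) \emph{A partial splitting.} Let $w\ge1$, and suppose given a retraction $s:F_{w-1}\to\one$. Inserting $\eps_0$ in the middle of $P=\one\otimes_AA\otimes_A\one$ gives a filtered map $P\to P\otimes\Omega$. Its components are maps $F_n\to F_{n-i}\otimes\Omega_i$, and for $i=n$ this is the projection $F_n\to\Omega_n$. Composing with $s$ we get a filtered map
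\[
F_{w+1}/F_1\longrightarrow\Omega_2\oplus\dots\oplus\Omega_{w+1}.
\]
It is the identity on graded pieces, hence an equivalence. So $F_w/F_1\to F_{w+1}/F_1$ has a retraction.

\smallskip
d) \emph{Extension of $s$.} The obstruction to extending $s$ to $F_w$ is $\mu=s\circ\partial:\Omega_w[-1]\to\one$. The map $s\circ\delta:F_w\to\one(-1)[-1]$ factors through $F_w/F_1$ by b), so it extends to $F_{w+1}$ by c). Hence, on $\Omega_{w+1}[-1]$,
\[
0=s\circ\delta\circ\partial=\pm\,\mu\circ\gr\delta .
\]
By Lemma 3.2, $\mu$ is zero or factors through $\one(-w)[-w-1]$. But $H^{w+1}(k,\Q(w))=0$ by (1), so $\mu=0$. By induction we obtain compatible retractions on all the $F_w$, hence a retraction on their colimit $P$.\cqfd

\noindent(3.4)\ \textit{Proof of} b): We claim that the derivation $\eps\circ\theta$ is zero; here $\one$ is an $A$-module via $\eps$. As in Lemma 1.7, this can be checked after a finite extension of $k$, so we may assume that Lemma 3.3 applies.

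The augmentation $\eps_0$ is a morphism of algebras in the category $\E$ of Proposition 1.4, so the derivation $\eps_0\circ\theta$ is zero. The morphisms $\eps$ and $\eps_0$ become homotopic after composition with $\one\to P$. Hence $\eps\circ\theta$ has image zero among the derivations $A\to P$. The $A$-module $P$ is obtained by restriction of scalars along $\eps$, so the retraction of Lemma 3.3 is $A$-linear. This proves the claim.

Thus $\eps$ lifts to a morphism $(A,\theta)\to(\one,0)$ of algebras in $\E$. By the functoriality in Proposition 1.4 it is a graded morphism, so $\eps\simeq\eps_0$.\cqfd

\section*{4. Families of K3 surfaces and of curves}

Our first result here lifts the decomposition theorem of [V] to the level of cochains.

\begin{stat}{Proposition 4.1}
Let $f:\mathcal X\to S$ be a smooth projective family of K3 surfaces over a complex variety. Over some dense Zariski open subset of $S$ there is an equivalence of sheaves of $E_\infty$-algebras
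\[
Rf_*\Q\ \simeq\ \bigoplus_iR^if_*\Q[-i].
\]
\end{stat}
\pf We may assume that $S$ is smooth and connected, with generic point $\eta$. Put $A=f_*\one$. By Proposition 2.1 there is a map $\tau:(L_A)_\eta\to\one\{-2\}$ such that $\tau\circ\kappa$ is the form (2). Since $L_A$ is not compact, we spread out only a part of $\tau$.

Resolving $A$ by free algebras, we see that $L_A$ is a filtered colimit of objects $F_\alpha$ of the thick subcategory generated by the $A^{\otimes n}$. Let $M\mapsto M^{\rm an}$ be the Betti realization [Ay]. It sends these objects to locally constant complexes. The stalks of $L=L_A^{\rm an}$ are the cotangent complexes of the cochain algebras of the fibres. Since the fibres are simply connected, their minimal models show that the cohomology sheaves of $L$ have finite rank and vanish in negative degrees.

Put $N=2\dim S+8$. The space $S^{\rm an}$ has finite homotopy type, so the truncation $L^{\le N}$ is compact among locally constant complexes. Moreover $\kappa^{\rm an}$ factors through $L^{\le N}$. So we can choose $\alpha$ such that $L^{\le N}\to L$ factors through $F_\alpha^{\rm an}$, the map $\kappa$ factors through $F_\alpha$, and the two resulting maps $(A\otimes A)^{\rm an}\to F_\alpha^{\rm an}$ agree.

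By continuity, the restriction of $\tau$ to $(F_\alpha)_\eta$ extends over a dense open set $U$, on which it induces the form of $e_c$. We obtain a map $L^{\le N}\to\Q[-4]$ over $U$. It extends to $L$, because local systems on $U$ have no cohomology in degrees $>2\dim S$. By Poincar\'e duality we get a derivation of $Rf_*\Q$ over $U$ which acts by $i$ on $R^{2i}f_*\Q$.

By Proposition 1.4 this algebra is graded, with components $R^{2i}f_*\Q[-2i]$. By (1.2) it is determined by the cup product $\Sym^2R^2f_*\Q\to R^4f_*\Q$.\cqfd

We now turn to curves. A hyperelliptic curve satisfies the small diagonal relation with respect to a Weierstrass point [GS]. So its motive splits multiplicatively in the homotopy category, just like that of a K3 surface. The next result applies for instance to the curve $y^2=(x^3-1)(x^3-t^6)$ over $\mathbf C(t)$. It rests on the classical fact that a separating Dehn twist acts nontrivially on the unipotent fundamental group.

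\begin{stat}{Proposition 4.2}
Let $K$ be the function field of a complex curve, and $C$ a smooth projective curve of genus $g\ge2$ over $K$. Assume that at some place of $K$ the stable reduction of $C$ consists of two smooth curves meeting at one point. Then the algebra $\h(C)$ has no grading with three components whose realizations are $H^0$, $H^1$ and $H^2$.
\end{stat}
\pf After a finite extension of $K$, the monodromy at the given place is a power $D^m$, $m\ge1$, of a separating Dehn twist. By continuity, Betti realization along a small loop around that place defines a symmetric monoidal functor, from the thick tensor subcategory generated by $\h(C)$ to locally constant complexes on a circle.

Suppose that $\h(C)$ is graded. Since $D$ acts trivially on cohomology, (1.2) shows that the realization of $\h(C)$ is a constant algebra. So $D^m$ acts on the rational cochain algebra of the fibre by a map homotopic to the identity. Hence it acts on the Malcev completion of $\pi_1$ as conjugation by some element $u$ [Su].

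Choose standard generators $a_i,b_i$ of $\pi_1$ and $1\le l<g$ such that $D$ fixes $a_i,b_i$ for $i\le l$, and conjugates the other generators by $\gamma=\prod_{i\le l}[a_i,b_i]$. The graded Lie algebra of $\pi_1$ has enveloping algebra $T(H_1)/(\sum[a_i,b_i])$ [La]. The argument of Lemma 3.2 shows that the centralizer of a basis vector $v$ in this algebra is $\Q[v]$.

Since $u$ commutes with $a_1$ and $b_1$, it follows that $\log u$ has no leading term, so $u=1$. Then $\gamma^m$ commutes with $a_g$. So $\sum_{i\le l}[a_i,b_i]$ is a multiple of $a_g^2$, which is false.\cqfd

\section*{References}
\small
\begin{itemize}\setlength{\itemsep}{0pt}
\item[{[AS]}] M. Abouzaid, I. Smith: \textsl{The symplectic arc algebra is formal}. Duke Math. J. \textbf{165} (2016).
\item[{[Ay]}] J. Ayoub: \textsl{Note sur les op\'erations de Grothendieck et la r\'ealisation de Betti}. J. Inst. Math. Jussieu \textbf{9} (2010).
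\item[{[BV]}] A. Beauville, C. Voisin: \textsl{On the Chow ring of a K3 surface}. J. Algebraic Geom. \textbf{13} (2004), 417--426.
\item[{[CCM]}] J. Carlson, H. Clemens, J. Morgan: \textsl{On the mixed Hodge structure associated to $\pi_3$ of a simply connected complex projective manifold}. Ann. Sci. \'Ec. Norm. Sup. \textbf{14} (1981).
\item[{[CD]}] D.-C. Cisinski, F. D\'eglise: \textsl{Triangulated categories of mixed motives}. Springer (2019).
\item[{[D]}] P. Deligne: \textsl{Rel\`evement des surfaces K3 en caract\'eristique nulle}. Lecture Notes in Math. \textbf{868}, Springer (1981).
\item[{[DM]}] C. Deninger, J. Murre: \textsl{Motivic decomposition of abelian schemes and the Fourier transform}. J. reine angew. Math. \textbf{422} (1991).
\item[{[FV]}] L. Fu, C. Vial: \textsl{A motivic global Torelli theorem for isogenous K3 surfaces}. Adv. Math. \textbf{383} (2021).
\item[{[GS]}] B. Gross, C. Schoen: \textsl{The modified diagonal cycle on the triple product of a pointed curve}. Ann. Inst. Fourier \textbf{45} (1995).
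\item[{[H]}] D. Huybrechts: \textsl{Lectures on K3 surfaces}. Cambridge Univ. Press (2016).
\item[{[I]}] I. Iwanari: \textsl{Motivic rational homotopy type}. Higher Structures \textbf{4} (2020), 57--132.
\item[{[J]}] F. Jin: \textsl{Borel--Moore motivic homology and weight structure on mixed motives}. Math. Z. \textbf{283} (2016).
\item[{[K]}] K. K\"unnemann: \textsl{On the Chow motive of an abelian scheme}. Proc. Sympos. Pure Math. \textbf{55}, Part 1 (1994).
\item[{[La]}] J. Labute: \textsl{On the descending central series of groups with a single defining relation}. J. Algebra \textbf{14} (1970).
\item[{[L]}] J. Lurie: \textsl{Higher Algebra} (2017).
\item[{[Mg]}] P. Magalh\~aes: \textsl{Mixed Hodge formality}, arXiv:2607.21176; \textsl{Products in absolute Hodge cohomology and mixed Hodge formality}, arXiv:2609.21034.
\item[{[Mn]}] M. Manetti: \textsl{On some formality criteria for DG-Lie algebras}. J. Algebra \textbf{438} (2015).
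\item[{[MN]}] D. Maulik, A. Negu\c t: \textsl{Lehn's formula in Chow and conjectures of Beauville and Voisin}. J. Inst. Math. Jussieu \textbf{21} (2022).
\item[{[MSZ]}] A. Milivojevi\'c, J. Stelzig, L. Zoller: \textsl{Formality is preserved under domination}. Preprint (2023).
\item[{[MM]}] S. Mori, S. Mukai: \textsl{Mumford's theorem on curves on K3 surfaces}. Lecture Notes in Math. \textbf{1016}, Springer (1983), 351--352.
\item[{[NOY]}] A. Negu\c t, G. Oberdieck, Q. Yin: \textsl{Motivic decompositions for the Hilbert scheme of points of a K3 surface}. J. reine angew. Math. \textbf{778} (2021).
\item[{[P]}] S. Priddy: \textsl{Koszul resolutions}. Trans. Amer. Math. Soc. \textbf{152} (1970).
\item[{[Ro]}] M. Robalo: \textsl{K-theory and the bridge from motives to noncommutative motives}. Adv. Math. \textbf{269} (2015).
\item[{[R]}] A. A. Rojtman: \textsl{The torsion of the group of $0$-cycles modulo rational equivalence}. Ann. of Math. \textbf{111} (1980), 553--569.
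\item[{[SV]}] M. Shen, C. Vial: \textsl{The Fourier transform for certain hyperK\"ahler fourfolds}. Mem. Amer. Math. Soc. \textbf{240} (2016).
\item[{[Su]}] D. Sullivan: \textsl{Infinitesimal computations in topology}. Publ. Math. IH\'ES \textbf{47} (1977).
\item[{[Vi]}] C. Vial: \textsl{On the motive of some hyperK\"ahler varieties}. J. reine angew. Math. \textbf{725} (2017).
\item[{[V]}] C. Voisin: \textsl{Chow rings and decomposition theorems for families of K3 surfaces and Calabi--Yau hypersurfaces}. Geom. Topol. \textbf{16} (2012).
\item[{[W]}] H. Wenzl: \textsl{On sequences of projections}. C. R. Math. Rep. Acad. Sci. Canada \textbf{9} (1987).
\end{itemize}

\end{document}
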